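# Spiral waves on large disks: eigenvalue density and edge spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandstede and Scheel proved that the spectrum of a spiral wave on a disk of radius $R$ converges, as $R\to\infty$, to the union $\Sigma$ of the absolute spectrum and two point spectra. Their theorem requires simplicity, non-resonance, and disjointness conditions. We prove convergence without these conditions wherever $\Sigma$ has no interior, and we show that this restriction cannot be dropped. We also obtain a Weyl law: the eigenvalue counting measure divided by $R$ converges to an explicit measure determined by the asymptotic wave train. Along simple arcs of the absolute spectrum we locate individual eigenvalues, which curvature displaces by a term of order $R^{-1}\log R$. Finally, for analytic kinetics, we prove that the sign of one far-field coefficient decides whether infinitely many point eigenvalues accumulate at a simple branch point. When they do, they form a hydrogen-like series, as predicted earlier by formal asymptotics.

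**Mathematics Subject Classification:** 35B36, 35K57, 35P20, 34M40

## 1 Introduction

Spiral waves in chemical reactions, in cardiac tissue, and in simulations occupy bounded regions. Their instabilities are commonly diagnosed by computing eigenvalues on a large disk. Such computations return some isolated eigenvalues and many others that crowd along curves. We ask how many eigenvalues these curves carry, where exactly they lie, and what happens where a curve ends.

**Spectra on large disks.** The limiting curves, called the absolute spectrum, were identified for one-dimensional waves in [2]. For spirals, Sandstede and Scheel [1, Theorems 3.23 and 3.26] proved convergence of the spectrum to
$$\Sigma=\Sigma_{\rm abs}\cup\Sigma_{\rm ext}\cup\Sigma_{\rm bs},$$
where $\Sigma_{\rm ext}$ and $\Sigma_{\rm bs}$ are the point spectra of the planar spiral and of the boundary layer. They assume that $\Sigma_{\rm abs}$ is simple on a dense subset, that neither the spiral nor the boundary layer is resonant there, and that $\Sigma_{\rm ext}\cap\Sigma_{\rm bs}=\emptyset$. Near $\Sigma_{\rm abs}$, their theorems assert that the number of eigenvalues tends to infinity. Dodson, Goh, and Sandstede [5] later obtained resolvent bounds away from $\Sigma$.

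**Edges of the absolute spectrum.** Wheeler and Barkley [4] computed spiral spectra and traced breakup to point eigenvalues. Sandstede and Scheel [3] argued that curvature acts as a long-range potential and generates many such eigenvalues near branch points. Their argument is formal; see also [1, §12.1].

**Setup.** We consider
$$u_t=D\Delta u+f(u),\qquad u\in\mathbb R^N,\tag{1.1}$$
with $D$ positive and diagonal and $f\in C^\infty$. On the disk $|x|<R$ we impose $\beta_0u+\beta_1u_r=0$ with real $(\beta_0,\beta_1)\neq0$. As in [1], we assume that there is a transverse spiral wave and a non-degenerate boundary sink.

**Scope of results.** We prove three theorems.

1. *Convergence and density:* wherever $\Sigma$ has no interior, the spectra converge to $\Sigma$, multiplicities add on $\Sigma_{\rm ext}\cap\Sigma_{\rm bs}$, and the eigenvalues obey a Weyl law.
2. *Individual eigenvalues:* on simple arcs in that region, non-resonance holds automatically almost everywhere, and the eigenvalues obey a quantization rule with a logarithmic term.
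3. *Edge spectrum:* for analytic $f$, we determine $\Sigma_{\rm ext}$ near simple branch points, which makes the mechanism of [3] rigorous.

**Techniques.** The term $r^{-2}\partial_\psi^2$ is a singular perturbation of the far-field problem. We use the rotation term to control one angular derivative, which makes this perturbation small in the norm-resolvent sense. The excision device of index theory [10, §7.1] and a Grushin problem [11] then reduce the eigenvalue problem to an ordinary differential equation.

The Weyl law is modeled on the theorems of Schmidt and Spitzer, Hirschman, and Widom for Toeplitz matrices [6, 7, 8]. Our condition on $\Sigma$ parallels Widom's hypotheses, and the subharmonic argument is in the spirit of [9]. At branch points we arrive at a complex version of the quantum defect problem [12]; the pure complex Coulomb potential is solved in [13]. To reach this problem we construct a Gevrey version of Birkhoff's reduction to polynomial coefficients.

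**Outline.** We collect background in §2 and state the results in §3. Sections 4 and 5 contain the resolvent estimates and the reduction. Accumulation on the absolute spectrum is treated in §6, and branch points in §7 and §8. We close with a discussion in §9.

## 2 Background material

### 2.1 Wave trains and spatial eigenvalues

Let $u_\infty(kx-\omega t)$ be the asymptotic wave train, with $k\ne0$, $\omega>0$, and $u_\infty$ of period $2\pi$. Put $V_\infty=f'(u_\infty)$ and
$$\mathcal P(\lambda,\nu)=D(\nu+k\partial_\vartheta)^2+\omega\partial_\vartheta+V_\infty-\lambda=:D\nu^2+\mathcal P_1\nu+\mathcal P_0,\tag{2.1}$$
acting from $H^2(S^1)$ to $L^2(S^1)$. The *spatial eigenvalues* $\nu_j(\lambda)$, $j\in\mathbb Z$, are the values of $\nu$ for which $\mathcal P$ is not invertible. They are repeated by multiplicity and ordered by real part. The labels are fixed by $\operatorname{Re}\nu_{-1}<0<\operatorname{Re}\nu_0$ for $\lambda\gg1$ and by continuation [1, §2.4]. Set
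$$J_0(\lambda)=(-\operatorname{Re}\nu_0,-\operatorname{Re}\nu_{-1}),\qquad \Sigma_{\rm abs}=\{\lambda:\operatorname{Re}\nu_{-1}=\operatorname{Re}\nu_0\}.$$

A spiral is *transverse* if its wave train is spectrally stable with group velocity $c_{\rm g}>0$, and its rotational eigenvalue is algebraically simple in spaces that allow weak exponential growth [1, Definition 3.13]. In that case $0\in J_0(\lambda)$ for all $\lambda>0$. At $\lambda=0$ the only imaginary spatial eigenvalue is $\nu_{-1}=0$. It is simple, and $\nu_{-1}(\lambda)=-\lambda/c_{\rm g}+O(\lambda^2)$. In particular, the range of $\mathcal P(0,0)$ has codimension one and does not contain $Du_\infty''$.

### 2.2 Planar and truncated spiral waves

Let $u_*(r,\psi)$ be the spiral in the corotating frame. We use the angle $\vartheta=\psi+\Theta(r)$, where $\Theta$ is smooth and $\Theta=kr+\theta_0\log r+O(1/r)$. The remainder may be any function with a differentiable asymptotic expansion in $1/r$. By [1, Proposition 3.14 and §7], for a suitable $\theta_0$,
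$$u_*\sim u_\infty(\vartheta)+\sum_{j\ge1}u_j(\vartheta)r^{-j}\tag{2.2}$$
uniformly in $\vartheta$, where the $u_j$ are smooth and
$$\mathcal P(0,0)u_1=-kD(2\theta_0u_\infty''+u_\infty').\tag{2.3}$$

The *boundary sink* $u_{\rm bs}(x,\vartheta)$ is a time-periodic solution on $x<0$ that satisfies the boundary condition and converges to the wave train. It is non-degenerate if its linearization has no exponentially localized solution of the same period.

By [1, Theorem 3.19 and Lemma 9.1], there is a rotating wave $u_R$ with frequency $\omega_R$ on every large disk; see [5, §4.2] for the formulation in these coordinates. With $x=r-R$, there are $\kappa>0$ and $\delta_0\in(0,1)$ such that $|\omega_R-\omega|\le Ce^{-\kappa R}$, $|u_{\rm bs}-u_\infty|\le Ce^{\kappa x}$, and
$$|u_R-u_*|\le CR^{1-\delta_0}e^{\kappa x}\ \text{ for }\kappa x\le-\log R,\qquad |u_R-u_{\rm bs}|\le CR^{-\delta_0}\ \text{ otherwise}.$$
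Write $V_j=f'(u_j)$ for $j=*,R,{\rm bs}$, and fix $0<\sigma<\delta_0\kappa$. Then
$$\begin{gathered}|\omega_R-\omega|\le Ce^{-\sigma R},\qquad |V_{\rm bs}-V_\infty|\le Ce^{\sigma x},\\ \sup_{-R<x<0}e^{-\sigma x}\big|(V_R-V_*)(R+x)-(V_{\rm bs}-V_\infty)(x)\big|\longrightarrow0 .\end{gathered}\tag{2.4}$$
We use nothing else about the truncation. Our results therefore also cover the restricted operator of [1, Theorem 3.23], for which $V_R=V_*$, $\omega_R=\omega$, and $V_{\rm bs}=V_\infty$.

### 2.3 Linearizations

In the variable $v=r^{1/2}u$, the planar linearization is
$$\mathcal L_*=D\big[(\partial_r+\Theta'\partial_\vartheta)^2+r^{-2}(\partial_\vartheta^2+\tfrac14)\big]+\omega\partial_\vartheta+V_* .$$
The operator $\mathcal L_R$ on the disk has $\omega_R,V_R$ in place of $\omega,V_*$. We also use $\mathcal L_\infty=\mathcal P(0,\partial_x)$ on $\mathbb R\times S^1$, and $\mathcal L_{\rm bs}=\mathcal L_\infty+V_{\rm bs}-V_\infty$ on $x<0$ with the boundary condition. The coefficient of $1/r$ in $\mathcal L_*$ is $\mathcal Q(\partial_r)$, where
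$$\mathcal Q(\nu)=2\theta_0D\partial_\vartheta(\nu+k\partial_\vartheta)+f''(u_\infty)[u_1,\cdot\,].\tag{2.5}$$

Let $L^2_\eta$ have the norm $\|e^{\eta r}v\|_{L^2(dr\,d\vartheta)}$. The sets $\Sigma_{\rm ext}$ and $\Sigma_{\rm bs}$ consist of those $\lambda\notin\Sigma_{\rm abs}$ for which $\mathcal L_*-\lambda$, respectively $\mathcal L_{\rm bs}-\lambda$, has nontrivial kernel in $L^2_\eta$ with $\eta\in J_0(\lambda)$.

## 3 Main results

### 3.1 Convergence and density of spectra

Let $\Omega$ be the largest open subset of $\mathbb C$ in which $\Sigma$ has no interior points. Near any point, choose $p\ge0$ with $\operatorname{Re}\nu_{p-1}<\operatorname{Re}\nu_p$ and define, in the sense of distributions,
$$\mu=\frac1{2\pi}\Delta_\lambda h,\qquad h(\lambda)=\sum_{j=0}^{p-1}\operatorname{Re}\nu_j(\lambda).\tag{3.1}$$
Another choice of $p$ changes $h$ by a harmonic function, so $\mu$ is well defined. It depends only on the wave train.

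**Theorem 3.1 (Convergence and Weyl law).** *Count eigenvalues with algebraic multiplicity.*

1. *A compact subset of $\mathbb C\setminus\Sigma$ contains no eigenvalue of $\mathcal L_R$ for large $R$.*
2. *Let $\lambda_*\in\Omega\setminus\Sigma_{\rm abs}$ have multiplicities $m_*,m_{\rm bs}\ge0$ in $\Sigma_{\rm ext}$ and $\Sigma_{\rm bs}$. Every sufficiently small disk around $\lambda_*$ contains exactly $m_*+m_{\rm bs}$ eigenvalues of $\mathcal L_R$ for large $R$.*
3. *In $\Omega$, $\mu$ is a positive measure with support $\Sigma_{\rm abs}\cap\Omega$, and*
$$\lim_{R\to\infty}\frac1R\sum_{\lambda\in\operatorname{spec}\mathcal L_R}\varphi(\lambda)=\int\varphi\,d\mu\qquad\text{for all }\varphi\in C_c(\Omega).\tag{3.2}$$

*In particular, $\operatorname{spec}\mathcal L_R\to\Sigma$ locally uniformly in $\Omega$.*

Part 1 is known [1, 5] and is included for completeness. In the situation of [1, Theorem 3.26], $\Sigma$ consists of curves and a discrete set, so $\Omega=\mathbb C$. The next result gives a criterion that involves only the wave train.

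**Proposition 3.2 (The set $\Omega$).** *Let $\Omega_\infty$ be the component of $\mathbb C\setminus\Sigma_{\rm abs}$ that contains the large positive reals. Then $\Omega$ contains the interior of $\overline{\Omega_\infty}$. In particular, $\Omega=\mathbb C$ whenever $\mathbb C\setminus\Sigma_{\rm abs}$ is connected and dense.*

Parts 1 and 2 of Theorem 3.1 and Proposition 3.2 are proved in §4, and part 3 in §6.1. We show in §9 that convergence can fail outside $\Omega$.

### 3.2 Eigenvalues near simple arcs

Let $\Gamma$ be an arc of *simple* absolute spectrum. This means that exactly two spatial eigenvalues $\nu_\pm(\lambda)$ have the critical real part, and that $[\nu]:=\nu_+-\nu_-$ and $[\nu]'$ do not vanish on $\Gamma$. On such an arc,
$$d\mu=\frac1{2\pi}\big|[\nu]'(\lambda)\big|\,|d\lambda| .$$
Let $\phi$ span the kernel of $\mathcal P(\lambda,\nu)$, and let $\langle\phi^*,\cdot\rangle$ be a nonzero functional that annihilates its range. Put
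$$\alpha_\pm=-\frac{\langle\phi^*,\mathcal Q(\nu)\phi\rangle}{\langle\phi^*,\partial_\nu\mathcal P\,\phi\rangle}\bigg|_{\nu=\nu_\pm},\qquad[\alpha]=\alpha_+-\alpha_- .\tag{3.3}$$

**Theorem 3.3 (Quantization rule).** *Let $\Gamma\subset\Omega$. For every $\lambda_*$ in a relatively open subset of $\Gamma$ of full length, the following holds as $R\to\infty$.*

1. *All eigenvalues of $\mathcal L_R$ in a fixed neighborhood of $\lambda_*$ satisfy*
$$\operatorname{Re}[\nu](\lambda)=-\operatorname{Re}[\alpha](\lambda)\,\frac{\log R}{R}+O(1/R).\tag{3.4}$$
2. *There is $\varsigma\in\mathbb C$ such that each integer $j$ with $2\pi ij-R[\nu](\lambda_*)=O(1)$ gives a simple eigenvalue*
$$\lambda_j=\lambda_*+\frac{2\pi ij-R[\nu]-[\alpha]\log R+\varsigma+o(1)}{R\,[\nu]'},\tag{3.5}$$
*where the coefficients are evaluated at $\lambda_*$. There are no other eigenvalues within distance $O(1/R)$ of these.*

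Theorem 3.3 is proved in §6.2. If $\operatorname{Re}[\alpha](\lambda_*)\ne0$, the distance from $\lambda_*$ to the spectrum has exact order $R^{-1}\log R$. The bound $C/R$ stated in [1, Proposition 10.7] then needs a logarithmic factor. This does not affect the convergence theorems of [1].

### 3.3 Point spectrum near branch points

We call $\lambda_{\rm bp}\in\Sigma_{\rm abs}$ a *simple branch point* if the following conditions hold:

- $\nu_{-1}=\nu_0=:\nu_{\rm bp}$, and no other spatial eigenvalue has this real part.
- $\lambda_{\rm bp}$ is an algebraically simple eigenvalue of $\mathcal P(0,\nu_{\rm bp})$.

The dispersion relation is then $\lambda=\lambda_{\rm bp}+d(\nu-\nu_{\rm bp})^2+\cdots$ with $d\ne0$. Its curvature correction is $q/r$, where
$$q=\frac{\langle\phi^*,\mathcal Q(\nu_{\rm bp})\phi\rangle}{\langle\phi^*,\phi\rangle}.\tag{3.6}$$

**Theorem 3.4 (Edge spectrum).** *Let $f$ be real analytic, and let $\lambda_{\rm bp}\in\Omega$ be a simple branch point.*

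1. *If $\operatorname{Re}(q/d)<0$, then $\Sigma_{\rm ext}$ does not accumulate at $\lambda_{\rm bp}$.*
2. *If $\operatorname{Re}(q/d)>0$, there are $j\in\mathbb Z$ and $\varsigma\in\mathbb C$ such that, up to finitely many points, $\Sigma_{\rm ext}$ consists near $\lambda_{\rm bp}$ of an infinite sequence*
$$\lambda_n=\lambda_{\rm bp}+\frac{q^2}{4d}\Big(n+\frac{ij}{\pi}\log n+\varsigma+o(1)\Big)^{-2},\qquad n\to\infty.\tag{3.7}$$

Near $\lambda_{\rm bp}$ the absolute spectrum is a single slit. By Proposition 3.2, the condition $\lambda_{\rm bp}\in\Omega$ therefore holds automatically if $\lambda_{\rm bp}$ is a rightmost point of $\Sigma_{\rm abs}$. Theorem 3.4 is proved in §7 and §8.

## 4 Resolvent estimates and Fredholm properties

We need a fifth operator $\mathcal N$ on $\mathbb R\times S^1$, equal to $\mathcal L_\infty$ for $r\le r_0-1$ and to $\mathcal L_*$ for $r\ge r_0$. It is obtained by multiplying $\Theta'-k$, $r^{-2}$, and $V_*-V_\infty$ by a smooth cutoff with values in $[0,1]$.

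Let $\xi(r)$ be a weight whose Lipschitz constant is below a fixed bound. Put
$$\|v\|_\xi=\|e^\xi v\|_{L^2},\qquad\|v\|_{1,\xi}=\|v\|_\xi+\|\nabla v\|_\xi+\|v_\vartheta\|_\xi .$$
Here $\nabla$ is the radial derivative in the original variables. On the disk and the plane, $\nabla=\partial_r+\Theta'\partial_\vartheta-\frac1{2r}$.

**Lemma 4.1.** *For large $\lambda_{\rm inv}$, each of the five operators has a resolvent $G=(\mathcal L-\lambda_{\rm inv})^{-1}$, independent of $\xi$, with*
$$\|Gg\|_{1,\xi}+\|G^*g\|_{1,\xi}\le C\|g\|_\xi$$
*uniformly in $\xi$, $R$, and $r_0$.*

**Proof.** First drop the potential. The equation then decouples into components and Fourier modes $e^{i\ell\vartheta}$. Test it with $e^{2\xi}\bar v$. The real part, with the trace inequality for the boundary term, gives
$$\|\nabla v\|_\xi^2+\lambda_{\rm inv}\|v\|_\xi^2\le C\|g\|_\xi\|v\|_\xi .$$
The imaginary part gives
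$$|\ell|\,\|v\|_\xi^2\le C(\|g\|_\xi+\|\nabla v\|_\xi)\|v\|_\xi .$$
These inequalities imply the estimate. Existence follows in each mode from the Lax–Milgram lemma for compactly supported $g$, bounded truncations of $\xi$, and density. Since $\|G\|\le C/\lambda_{\rm inv}$, a Neumann series restores the potential. The adjoint has the same form. ∎

Let $\mathfrak l_1,\mathfrak l_2$ be the sesquilinear forms of two of the operators $\mathcal L-\lambda_{\rm inv}$. Let $\chi(r)$ be a cutoff on whose support their domains and boundary conditions agree. Then
$$\langle(\chi G_1-G_2\chi)g,\tilde g\rangle=\mathfrak l_2(\chi G_1g,G_2^*\tilde g)-\mathfrak l_1(G_1g,\chi G_2^*\tilde g).$$
The forms contain only first derivatives, so Lemma 4.1 with the weights $\pm\xi$ gives
$$\|\chi G_1-G_2\chi\|_\xi\le C\big(\sup|\chi'|+\epsilon\big),\tag{4.1}$$
where $\epsilon$ bounds the difference of the coefficients of the forms on $\operatorname{supp}\chi$. In particular, $\|G_{\mathcal N}-G_\infty\|_\xi\le C/r_0$.

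**Lemma 4.2.** *If no $\nu_j(\lambda)$ has real part $-\eta$, then $\mathcal L_\infty-\lambda$ is invertible on $L^2_\eta$. If none has real part $\pm\gamma$, where $\gamma>0$, then it is onto for the weight $-\gamma|x|$. Its kernel for this weight consists of the exponential polynomial solutions with $|\operatorname{Re}\nu|<\gamma$.*

**Proof.** Let $\operatorname{Re}\nu$ be bounded. On the mode $\ell$, each diagonal entry of $\mathcal P-V_\infty$ has modulus at least
$$c\big((k\ell+\operatorname{Im}\nu)^2+|\ell|\big)-C\ge c'|\operatorname{Im}\nu|-C' .$$
Hence $\|\mathcal P^{-1}\|=O(|\operatorname{Im}\nu|^{-1})$ on $L^2(S^1)$, and the Fourier transform gives the first claim. Surjectivity follows by splitting the right-hand side at $x=0$.

Let $v$ be in the kernel and let $\chi$ be a smooth step function. Then $g=(\mathcal L_\infty-\lambda)\chi v$ has compact support, and $v$ is the difference of the inverses on $L^2_{-\gamma}$ and $L^2_\gamma$ applied to $g$. This difference is the sum of the residues of $e^{\nu x}\mathcal P^{-1}\hat g(\nu)$ in the strip. ∎

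Choose cutoffs $\chi_*(r/R)$ and $\chi_{\rm bs}(r/R)$ with $\chi_*^2+\chi_{\rm bs}^2=1$, supported in $r\le2R/3$ and $r\ge R/3$ respectively. The matrix
$$\mathcal U_R=\begin{pmatrix}\chi_*&-\chi_{\rm bs}\\ \chi_{\rm bs}&\chi_*\end{pmatrix}:L^2_\eta(0,R)\oplus L^2_\eta(\mathbb R)\to L^2_\eta(0,\infty)\oplus L^2_\eta(-\infty,R)$$
is unitary. We place the boundary of $\mathcal L_{\rm bs}$ at $r=R$. Applying (4.1) to the four entries and using (2.2) and (2.4), we obtain
$$\big\|\mathcal U_R(G_R\oplus G_\infty)\,\mathcal U_R^{-1}-G_*\oplus G_{\rm bs}\big\|_{L^2_\eta}\longrightarrow0 .\tag{4.2}$$

The same convergence holds for $T_j=(\mathcal L_j-\lambda)G_j=1+(\lambda_{\rm inv}-\lambda)G_j$. Suppose no $\nu_j(\lambda)$ has real part $-\eta$. Since $G_R$ is compact, $T_R\oplus T_\infty$ has index zero, and $1\oplus T_\infty^{-1}$ inverts it modulo compact operators. The norm of this inverse is independent of $R$. Hence *$\mathcal L_*-\lambda$ and $\mathcal L_{\rm bs}-\lambda$ are Fredholm on $L^2_\eta$ with opposite indices.*

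For $\eta\in J_0(\lambda)$ the first index is zero by [1, Proposition 3.8], and so is the second. Kernels and cokernels vary monotonically with $\eta$ in opposite directions, so they do not depend on $\eta\in J_0(\lambda)$. By the analytic Fredholm theorem, $\Sigma$ is either discrete in, or contains, each component of $\mathbb C\setminus\Sigma_{\rm abs}$.

**Proof of Proposition 3.2.** Lemma 4.1 shows that $\lambda_{\rm inv}\notin\Sigma$. Thus $\Sigma$ is discrete in $\Omega_\infty$, and every nonempty open subset of $\overline{\Omega_\infty}$ meets $\Omega_\infty$. ∎

**Proof of Theorem 3.1, parts 1 and 2.** Take $\eta\in J_0(\lambda_*)$ and a small circle around $\lambda_*$ that avoids $\Sigma$. By (4.2), the resolvents $G_jT_j^{-1}$ converge in the same sense, uniformly on the circle. The operator $\mathcal L_\infty$ has no spectrum inside. Riesz projections that are close in norm have equal rank, which proves part 2. Part 1 follows by compactness. ∎

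## 5 Reduction to an ordinary differential equation

Fix $\lambda_*$ and a vertical line containing exactly $m\ge1$ spatial eigenvalues, which we call the cluster. Conjugation by an exponential shifts all spatial eigenvalues by a constant, so we may take the line to be $i\mathbb R$. Choose $0<\gamma\le\sigma/2$ so that no other spatial eigenvalue has $|\operatorname{Re}\nu|\le\gamma$. The constructions below are analytic and uniform in $\lambda$ near $\lambda_*$.

### 5.1 Approximate solutions

The companion operator
$$\mathbf A=\begin{pmatrix}0&1\\-D^{-1}\mathcal P_0&-D^{-1}\mathcal P_1\end{pmatrix}$$
on $H^1\times L^2$, with domain $H^2\times H^1$, has compact resolvent. A basis of its spectral subspace for the cluster has the form $\boldsymbol\Phi_0=(\Phi_0,\Phi_0A_0)^T$, where $A_0$ is an $m\times m$ matrix whose eigenvalues form the cluster. The columns of $Z^0=\Phi_0e^{A_0x}$ span the kernel in Lemma 4.2.

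**Lemma 5.1.** *The derivative $\mathcal M$ of $(\Phi,A)\mapsto\mathcal P_0\Phi+\mathcal P_1\Phi A+D\Phi A^2$ at $(\Phi_0,A_0)$ maps $H^2(S^1)^m\times\mathbb C^{m\times m}$ onto $L^2(S^1)^m$.*

**Proof.** The equation $\mathcal M(\dot\Phi,\dot A)=F$ is equivalent to
$$\mathbf A\dot{\boldsymbol\Phi}-\dot{\boldsymbol\Phi}A_0-\boldsymbol\Phi_0\dot A=(0,-D^{-1}F)^T .$$
The component in the spectral subspace can be solved for $\dot A$. The complementary component is a Sylvester equation with disjoint spectra. ∎

For $r$-dependent $(\Phi,A)$, define the residual $\mathcal R$ by
$$(\mathcal L_*-\lambda)(\Phi w)=\mathcal R(\Phi,A)w\qquad\text{whenever }w'=Aw .$$
It is obtained by replacing $\partial_r$ with $\Phi\mapsto\Phi_r+\Phi A$. We say that $(\hat\Phi,\hat A)$ has *accuracy* $\varepsilon(r)$ if it is smooth in $r$, tends to $(\Phi_0,A_0)$ with derivatives tending to zero, and satisfies $\|\mathcal R\|_{L^2(S^1)}=O(\varepsilon(r))$. We allow $\varepsilon=r^{-K}$ with $K\ge2$, and $\varepsilon=e^{-cr}$ with $0<c\le\gamma/4$.

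By Lemma 5.1 and (2.2), we can solve $\mathcal R=0$ order by order in $1/r$. This gives pairs of accuracy $r^{-K}$ for every $K$. If $A_0e_1=\nu e_1$ and $\phi=\Phi_0e_1$, the equation at order $1/r$ contains
$$\mathcal P(\lambda,\nu)\Phi_1e_1+\big[\mathcal P_1\Phi_0+D\Phi_0(A_0+\nu)\big]A_1e_1+\mathcal Q(\nu)\phi=0.\tag{5.1}$$
Simple spatial eigenvalues can be treated one at a time. The matrix $\hat A$ is then diagonal, and (5.1) shows that its entries are $\nu+\alpha/r+O(r^{-2})$ with $\alpha$ as in (3.3).

### 5.2 Exact solutions in the far field

Choose $\pi_0:L^2_{\rm loc}\to\mathbb C^m$, given by integration against smooth compactly supported functions, such that $\pi_0Z^0=I$ at $\lambda_*$. Put $\pi_sv=\pi_0v(s+\cdot)$.

**Lemma 5.2.** *Let $(\hat\Phi,\hat A)$ have accuracy $\varepsilon$, and let $r_0$ be large. The kernel of $\mathcal N-\lambda$ for the weight $-\gamma|r|$ has dimension $m$. For some $r_1$, it has bases $Z_s$, $s\ge r_1$, with the following properties.*

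1. *$Z_s(s+\cdot)\to Z^0$ in the norm $\|\cdot\|_{1,-\gamma|x|}$ as $s\to\infty$.*
2. *$Z_sw(s)$ is independent of $s$ if and only if*
$$w'=A(r,\lambda)w,\qquad\text{where }A=\hat A+O(\varepsilon(r)).\tag{5.2}$$
3. *Suppose that $\|v\|_{1,-\gamma r}<\infty$ and $(\mathcal L_*-\lambda)v\in L^2_\gamma$ on a neighborhood of $r=\infty$. Then $v=Z_{r_1}w_1+v_{\rm dec}$ for large $r$, with $\|v_{\rm dec}\|_{1,\gamma r}<\infty$.*

**Proof.** By Lemma 4.2, the map $v\mapsto((\mathcal L_\infty-\lambda_*)v,\pi_sv)$ is invertible for the weight $\xi_s=-\gamma|r-s|$, with bounds independent of $s$. Substituting $v=Gg$ and using (4.1), we obtain the same for $\mathcal N-\lambda$. This gives the dimension.

Extend $(\hat\Phi,\hat A)$ to $\mathbb R$ so that it equals $(\Phi_0,A_0)$ for $r\le r_0-1$. The propagator of $\hat A$ satisfies $|\hat W(r,s)|\le Ce^{\gamma|r-s|/4}$. Hence $\hat Z_s=\hat\Phi\,\hat W(\cdot,s)$ satisfies
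$$\|(\mathcal N-\lambda)\hat Z_s\|_{\xi_s}\le C\varepsilon(s).$$
Let $Z_s$ consist of the kernel elements with $\pi_sZ_s=\pi_s\hat Z_s$. Then $\|Z_s-\hat Z_s\|_{1,\xi_s}\le C\varepsilon(s)$. This proves property 1 and shows that $Z_s$ is a basis for large $s$.

For a kernel element $v=Z_sw(s)$, differentiate $\pi_sv=(\pi_s\hat Z_s)w(s)$ with respect to $s$. Since $\partial_s\hat Z_s=-\hat Z_s\hat A(s)$, we find
$$(\pi_s\hat Z_s)(w'-\hat Aw)=(\partial_s\pi_s)(Z_s-\hat Z_s)w=O(\varepsilon(s))w ,$$
which is property 2.

For property 3, let $\chi_1$ cut off to large $r$, and solve $(\mathcal N-\lambda)v_{\rm dec}=(\mathcal N-\lambda)\chi_1v$ in $L^2_\gamma$. This is possible by Lemma 4.2 and (4.1). The difference $\chi_1v-v_{\rm dec}$ lies in the kernel. ∎

Let $W(r)$ be the fundamental matrix of (5.2) with $W(r_1)=I$. The matrix $A_0(\lambda_*)$ has imaginary spectrum. For each $\epsilon>0$ we can therefore shrink the neighborhood of $\lambda_*$ so that
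$$|W(r)^{\pm1}|\le Ce^{\epsilon r}.\tag{5.3}$$

### 5.3 A characteristic function for the disk

Now let $\lambda_*\in\Sigma_{\rm abs}\cap\Omega$, and take the cluster that contains $\nu_0$. Its labels are $p-m,\dots,p-1$, where $0<p<m$.

For nearby $\lambda\notin\Sigma_{\rm abs}$, let $X^{\rm u}$ be the spectral subspace of $A_0$ for $\nu_0,\dots,\nu_{p-1}$. Let $X^{\rm s}$ be the space of initial values for which $e^{\eta r}w(r)$ decays, where $\eta\in J_0(\lambda)$. Since $A\to A_0$, roughness of exponential dichotomies [14] shows that $\dim X^{\rm s}=m-p$, and that $W(r)Y\to X^{\rm u}$ for every complement $Y$ of $X^{\rm s}$.

**Proposition 5.3.** *For large $R$, the eigenvalues of $\mathcal L_R$ near $\lambda_*$ are, with multiplicity, the zeros of an analytic function*
$$\mathcal D_R(\lambda)=\mathbf b_R(\lambda)\,{\wedge^p}W(R)\,\mathbf a(\lambda)+O(e^{-\gamma R/2}).\tag{5.4}$$
*Here $\mathbf a\in\wedge^p\mathbb C^m$ and $\mathbf b_R\in(\wedge^p\mathbb C^m)^*$ are analytic, and $\mathbf b_R\to\mathbf b$ uniformly. For $\lambda\notin\Sigma_{\rm abs}$:*

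- *(a) $\lambda\notin\Sigma_{\rm ext}$ if and only if $\mathbf a$ is the exterior product of a basis of a complement of $X^{\rm s}$;*
- *(b) if $\lambda\notin\Sigma_{\rm bs}$, then $\mathbf b$ does not vanish on $\wedge^pX^{\rm u}$.*

**Proof.** We work in $L^2_{-\gamma}$. Let $p'$ and $-p'$ be the indices of $\mathcal L_*-\lambda$ and $\mathcal L_{\rm bs}-\lambda$ in this space.

*Step 1: Core and boundary problems.* For $j=*,{\rm bs}$, choose finitely many functions $\mathsf B_j$ and functionals $\mathsf S_j$, all smooth and compactly supported, so that
$$(\mathcal L_j-\lambda)v+\mathsf B_j\mathsf e=g,\qquad\mathsf S_jv=\mathsf c\tag{5.5}$$
is uniquely solvable for $(v,\mathsf e)$. For $g=0$, write $v=\mathcal K_j\mathsf c$ and $\mathsf e=E_j\mathsf c$. The matrix $E_*$ has $p'$ more columns than rows, and $E_{\rm bs}$ has $p'$ more rows than columns. Lemma 5.2 defines a matrix $M_*$ by
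$$\mathcal K_*\mathsf c=\chi_1Z_{r_1}M_*\mathsf c+v_{\rm dec},\qquad\|v_{\rm dec}\|_{1,\gamma r}\le C|\mathsf c| .\tag{5.6}$$
Let $\chi(x)$ equal $1$ for $x\le-2$ and $0$ for $x\ge-1$. For $w\in\mathbb C^m$, let $M_{\rm bs}w$ be the $\mathsf e$-component of the solution of the boundary problem (5.5) with data
$$g=-(\mathcal L_{\rm bs}-\lambda)\chi Z^0w,\qquad\mathsf c=-\mathsf S_{\rm bs}\chi Z^0w .\tag{5.7}$$
Here $g\in L^2_{-\gamma}$ because $2\gamma\le\sigma$.

*Step 2: The point spectra.* Let $\lambda\notin\Sigma_{\rm abs}$, so that $J_0(\lambda)$ is a nonempty subset of $(-\gamma,\gamma)$. By Lemma 5.2, the local norm of $Z_sw(s)$ near $r=s$ is comparable to $|w(s)|$. The kernel of $\mathcal L_*-\lambda$ in $L^2_\eta$ therefore consists of the functions $\mathcal K_*\mathsf c$ with $E_*\mathsf c=0$ and $M_*\mathsf c\in X^{\rm s}$. Thus $\lambda\notin\Sigma_{\rm ext}$ if and only if
$$\mathsf c\mapsto(E_*\mathsf c,\ M_*\mathsf c\bmod X^{\rm s})\tag{5.8}$$
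is injective.

Suppose next that $M_{\rm bs}w+E_{\rm bs}\mathsf c=0$ with $w\in X^{\rm u}$. Then there is $\tilde v\in L^2_{-\gamma}$ such that $v=\chi Z^0w+\tilde v$ lies in the kernel of $\mathcal L_{\rm bs}-\lambda$ in $L^2_\eta$ and satisfies $\mathsf S_{\rm bs}v=\mathsf c$. If $\lambda\notin\Sigma_{\rm bs}$, then $v=0$. This forces $\mathsf c=0$ and $\chi Z^0w\in L^2_{-\gamma}$, hence $w=0$. In this case the map
$$(w,\mathsf c)\mapsto M_{\rm bs}w+E_{\rm bs}\mathsf c,\qquad w\in X^{\rm u},\tag{5.9}$$
is injective.

Since $\lambda_*\in\Omega$, there are nearby points outside $\Sigma$. At such a point, (5.8) gives $p'\le p$ and (5.9) gives $p\le p'$. So $p'=p$, and both maps act between spaces of equal dimension.

*Step 3: The disk.* Border $\mathcal L_R-\lambda$ with both $(\mathsf B_*,\mathsf S_*)$ and the translates of $(\mathsf B_{\rm bs},\mathsf S_{\rm bs})$ to $r=R$. The map $\mathcal U_R$ sends these borderings to those in (5.5). By (4.2), the bordered problem is uniquely solvable for large $R$, and
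$$e^{\gamma R}|\mathsf e_*|+|\mathsf e_{\rm bs}|\le C\big(\|g(R+\cdot)\|_{L^2_{-\gamma}}+e^{\gamma R}|\mathsf c_*|+|\mathsf c_{\rm bs}|\big).\tag{5.10}$$
Moreover, if $\mathsf c_*=0$ and $(g(R+\cdot),\mathsf c_{\rm bs})$ converges, then $\mathsf e_{\rm bs}$ converges to the corresponding value for the boundary problem.

Let $E_R:(\mathsf c_*,\mathsf c_{\rm bs})\mapsto(\mathsf e_*,\mathsf e_{\rm bs})$ be the solution map for $g=0$, and put $\mathcal D_R=\det E_R$. By the Schur complement formula, the zeros of $\mathcal D_R$ are the eigenvalues of $\mathcal L_R$, with algebraic multiplicity [11].

For $\mathsf c_*=0$, we obtain $\mathsf e_*=O(e^{-\gamma R})\mathsf c_{\rm bs}$ and $\mathsf e_{\rm bs}=E_{{\rm bs},R}\mathsf c_{\rm bs}$, with $E_{{\rm bs},R}\to E_{\rm bs}$.

For $\mathsf c_{\rm bs}=0$, put $\chi_R=\chi(r-R)$ and write $v=\chi_R\mathcal K_*\mathsf c_*+\tilde v$ and $\mathsf e_*=E_*\mathsf c_*+\tilde{\mathsf e}_*$. The correction solves the bordered problem with data
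$$g=-[\mathcal L_*,\chi_R]\mathcal K_*\mathsf c_*-(\mathcal L_R-\mathcal L_*)\chi_R\mathcal K_*\mathsf c_*,\qquad\tilde{\mathsf c}_*=0,\qquad\tilde{\mathsf c}_{\rm bs}=-\mathsf S_{\rm bs}\chi_R\mathcal K_*\mathsf c_* .$$
Insert (5.6) and use $Z_{r_1}M_*\mathsf c_*=Z_Rw$ with $w=W(R)M_*\mathsf c_*$. By (2.4) and $2\gamma\le\sigma$, the terms containing $v_{\rm dec}$ or $\omega_R-\omega$ contribute $O(e^{-\gamma R})|\mathsf c_*|$ to the right-hand side of (5.10). The remaining data are linear in $w$. By (2.4) and Lemma 5.2, they converge to (5.7) as linear maps of $w$. With (5.3), we conclude that
$$E_R=\begin{pmatrix}E_*&0\\M_{{\rm bs},R}W(R)M_*&E_{{\rm bs},R}\end{pmatrix}+O(e^{-(\gamma-\epsilon)R}),\qquad M_{{\rm bs},R}\to M_{\rm bs}.$$

*Step 4: The determinant.* The size of $E_R$ does not depend on $\epsilon$. For small $\epsilon$, the error therefore changes the determinant by $O(e^{-\gamma R/2})$. The leading matrix factors as
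$$\begin{pmatrix}I&0&0\\0&M_{{\rm bs},R}&E_{{\rm bs},R}\end{pmatrix}\operatorname{diag}(I,W(R),I)\begin{pmatrix}E_*&0\\M_*&0\\0&I\end{pmatrix}.$$
The Cauchy–Binet formula gives (5.4), with
$$\mathbf a_J=\det\begin{pmatrix}E_*\\(M_*)_J\end{pmatrix},\qquad(\mathbf b_R)_J=\det\big((M_{{\rm bs},R})^J\ \ E_{{\rm bs},R}\big),$$
where $J$ selects $p$ rows, respectively $p$ columns.

If $E_*$ is not onto, then $\mathbf a=0$. Otherwise $\mathbf a$ is a nonzero multiple of $M_*\mathsf c_1\wedge\dots\wedge M_*\mathsf c_p$, where the $\mathsf c_i$ form a basis of $\ker E_*$. Statements (a) and (b) now follow from (5.8) and (5.9). ∎

## 6 Accumulation on the absolute spectrum

### 6.1 Proof of Theorem 3.1, part 3

Away from $\Sigma_{\rm abs}$, we have $\mu=0$, and (3.2) follows from part 2. By a partition of unity, it suffices to work on a small disk around a point $\lambda_*\in\Sigma_{\rm abs}\cap\Omega$.

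We first show that $\Sigma$ has Lebesgue measure zero there. Outside a discrete set, the eigenvalues of $A_0(\lambda)$ are locally analytic. The real parts of two branches agree either identically or on a closed null set. Off these null sets, membership in $\Sigma_{\rm abs}$ is locally constant, so it cannot occur in $\Omega$. The rest of $\Sigma\cap\Omega$ is countable by §4.

Let $\lambda\notin\Sigma$. By Proposition 5.3(a), the direction of $\wedge^pW(R)\mathbf a$ converges to $\wedge^pX^{\rm u}$. Liouville's formula then gives
$$R^{-1}\log|{\wedge^p}W(R)\mathbf a|\to\operatorname{Re}\operatorname{tr}\big(A_0|_{X^{\rm u}}\big)=h(\lambda).$$
By Proposition 5.3(b), and since $|h|<\gamma/2$ near $\lambda_*$, the functions $h_R=R^{-1}\log|\mathcal D_R|$ converge to $h$ at $\lambda$. Thus $h_R\to h$ almost everywhere.

The $h_R$ are subharmonic, and they are uniformly bounded above by (5.3). A sequence of such functions either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$ [15, Theorem 4.1.9]. Hence $h_R\to h$ in $L^1_{\rm loc}$. Since $\frac1{2\pi}\Delta h_R$ is the eigenvalue counting measure divided by $R$, this proves (3.2) and the positivity of $\mu$.

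It remains to show that $\lambda_*\in\operatorname{supp}\mu$. The function $h$ is the sum of the $p$ largest of $m$ real parts, so
$$h(\lambda)-\frac pm\operatorname{Re}\operatorname{tr}A_0(\lambda)\ge0 .$$
Equality holds exactly when all $m$ real parts coincide, which is the case at $\lambda_*$. If $h$ were harmonic near $\lambda_*$, the minimum principle would give equality on a neighborhood. That neighborhood would lie in $\Sigma_{\rm abs}$, contradicting $\lambda_*\in\Omega$. ∎

### 6.2 Proof of Theorem 3.3

We work near a point of $\Gamma$, where $m=2$ and $p=1$. Choose an integer $n\ge\sup|[\alpha]|$ and a diagonal pair of accuracy $r^{-K}$ with $K=3n+4$. The diagonal system has the solutions
$$g_\pm(r)=e^{\nu_\pm r}r^{\alpha_\pm}(1+O(1/r)).$$
Write $w(r)=W(r)\mathbf a=(w_+,w_-)$ and $\mathbf b=(b_+,b_-)$.

*Step 1: The two sides of $\Gamma$.* Let $\operatorname{Re}[\nu]\ge0$. The vector $w/g_+$ solves an $O(r^{-K})$ perturbation of a diagonal system whose propagators from $s$ to $r\ge s$ are $1$ and $O\big(e^{-\operatorname{Re}[\nu](r-s)}(r/s)^n\big)$. Gronwall's inequality gives $|w/g_+|\le Cr^n$. By variation of constants, $w_+/g_+$ converges uniformly to a limit $a_+(\lambda)$, and
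$$|w_-(R)/g_+(R)|\le CR^n\big(e^{-R\operatorname{Re}[\nu]/2}+R^{1-K}\big).$$
Consequently,
$$\mathcal D_R=g_+(R)\,(a_+b_++o(1))\qquad\text{if }\operatorname{Re}[\nu]\ge(2n+2)R^{-1}\log R.\tag{6.1}$$

The function $a_+b_+$ is analytic on this side of $\Gamma$ and continuous up to $\Gamma$. It does not vanish at points $\lambda\notin\Sigma$. Indeed, at such points $b_+\ne0$ and $w_-/w_+\to0$ by Proposition 5.3. The logarithmic derivative of $w_+/g_+$ is then $O(r^{-K})$, so $a_+\neq0$.

By the F. and M. Riesz uniqueness theorem, the zeros of $a_+b_+$ on $\Gamma$ form a closed set of length zero. The same argument applies to $a_-b_-$ on the other side. From now on, let $\lambda_*$ lie outside both zero sets. By (6.1) and its counterpart, all eigenvalues near $\lambda_*$ lie in the strip $|\operatorname{Re}[\nu]|\le(2n+2)R^{-1}\log R$.

*Step 2: The strip.* Since $r^{-1}\log r$ decreases, we have $|g_\pm/g_\mp|\le Cr^{3n+2}$ in the strip for $r_1\le r\le R$. The vector $y=(w_+/g_+,w_-/g_-)$ therefore satisfies $y'=O(r^{-2})y$ on this interval. It follows that $y(R,\lambda)\to(a_+,a_-)(\lambda_0)$ whenever $R\to\infty$ and $\lambda\to\lambda_0\in\Gamma$ within the strip. Hence
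$$\mathcal D_R=g_+(R)\big(a_+b_+(\lambda_0)+o(1)\big)+g_-(R)\big(a_-b_-(\lambda_0)+o(1)\big).$$
At a zero, $\log|g_+/g_-|=O(1)$, which is (3.4).

Finally, put $\lambda=\lambda_*+(t-[\alpha]\log R)/(R[\nu]')$ with $t$ bounded and the coefficients evaluated at $\lambda_*$. Then $g_+/g_-=e^{R[\nu]+t}(1+o(1))$. Rouché's theorem gives (3.5), with $e^\varsigma=-a_-b_-/(a_+b_+)$. ∎

## 7 Far-field normal forms for analytic kinetics

In §8 we continue the reduced equation to complex $r$. For this purpose we now show that its coefficients can be taken polynomial in $1/r$, up to exponentially small errors.

### 7.1 Gevrey series

Let $\mathcal G_\rho$ be the space of formal series $a=\sum_{n\ge0}a_nr^{-n}$, with coefficients in a Banach space, for which
$$\|a\|_\rho=\sum_n\|a_n\|\,\rho^n/n!<\infty .$$
This norm is submultiplicative. The operators $\partial_r$ and $r^{-1}$ have norm at most $\rho$. We realize a series by its truncated Borel–Laplace transform
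$$a^\sharp(r)=a_0+\int_0^\rho e^{-rt}\sum_{n\ge1}\frac{a_nt^{n-1}}{(n-1)!}\,dt .$$
Then $a^\sharp\sim a$ as $r\to\infty$, $(\partial_ra)^\sharp=\partial_ra^\sharp$, and $(r^{-1})^\sharp=r^{-1}+O(e^{-\rho r})$.

The function $a^\sharp$ is the Laplace transform of a measure on $[0,\rho]$ of total variation at most $\|a\|_\rho$. Products of series correspond to convolutions restricted to $[0,\rho]$. For any number of factors, therefore,
$$\Big\|\prod_i(a^{(i)})^\sharp-\Big(\prod_ia^{(i)}\Big)^\sharp\Big\|\le e^{-\rho r}\prod_i\|a^{(i)}\|_\rho .$$
Thus $\sharp$ commutes with products and with convergent power series up to errors $O(e^{-\rho r})$.

### 7.2 The spiral profile

**Lemma 7.1.** *Let $f$ be real analytic. For small $\rho$ there are real series $U=u_\infty+\cdots$, with coefficients in $H^2(S^1)$, and $\mathsf k=k+\theta_0/r+\cdots$ in $\mathcal G_\rho$ with the following property. If we choose $\Theta'=\mathsf k^\sharp$, then $u_*=U^\sharp+O(e^{-cr})$ uniformly in $\vartheta$, for some $c>0$.*

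**Proof.** The equation for a rotating wave is
$$D\big[(\partial_r+\mathsf k\partial_\vartheta)^2+r^{-1}(\partial_r+\mathsf k\partial_\vartheta)+r^{-2}\partial_\vartheta^2\big]U+\omega U_\vartheta+f(U)=0.\tag{7.1}$$
On bounded subsets of $\mathcal G_\rho$, the terms containing $\partial_r$ or $r^{-1}$ have size and Lipschitz constant $O(\rho)$. The remaining terms are analytic and vanish at $(u_\infty,k)$. Their derivative there is
$$(\dot U,\dot{\mathsf k})\mapsto\mathcal P(0,0)\dot U+2k\dot{\mathsf k}Du_\infty'',$$
which is onto by §2.1. Using a right inverse, the contraction principle solves (7.1) with corrections that have no constant term.

The equation at order $1/r$ is (2.3). Thus $\mathsf k_1=\theta_0$, and $U_1$ solves (2.3). The function $U^\sharp$ solves (7.1) with an exponentially small residual.

Let $v=r^{1/2}(u_*-U^\sharp)$, so that $v=O(r^{-1/2})$. It satisfies $\tilde{\mathcal L}v=O(e^{-\rho r/2})$ in $L^2(S^1)$, where $\tilde{\mathcal L}$ is $\mathcal L_*$ with the potential
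$$\int_0^1f'\big(U^\sharp+t(u_*-U^\sharp)\big)\,dt=V_\infty+r^{-1}f''(u_\infty)[\tilde u_1,\cdot\,]+O(r^{-2}).$$
Here $\tilde u_1=(u_1+U_1)/2$ again solves (2.3). Differentiating that equation in $\vartheta$ gives
$$\mathcal P(0,0)\tilde u_1'+\mathcal Q(0)u_\infty'+\tfrac12\partial_\nu\mathcal P(0,0)u_\infty'=0,$$
with $\tilde u_1$ in place of $u_1$ in $\mathcal Q$. So $\alpha=1/2$ for the simple spatial eigenvalue $\nu=0$ at $\lambda=0$.

We apply Lemma 5.2 to $\tilde{\mathcal L}$, with $m=1$, accuracy $r^{-2}$, and $\gamma<\rho/2$. This is allowed because $U^\sharp$ and, by parabolic regularity, $u_*$ have bounded Cartesian gradients. We obtain
$$v=Z_sw(s)+v_{\rm dec},\qquad w'=\big(\tfrac1{2r}+O(r^{-2})\big)w .$$
Nonzero solutions $w$ grow like $r^{1/2}$, whereas $\pi_sv\to0$. Hence $w=0$ and $v\in L^2_\gamma$. Interpolation with the gradient bound gives pointwise exponential decay. ∎

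### 7.3 The reduced equation at a branch point

**Proposition 7.2.** *Near a simple branch point there is a pair $(\hat\Phi,B)$ of accuracy $e^{-cr}$ in which $B=A_0+A_1/r+\cdots$ is a polynomial in $1/r$ with coefficients analytic in $\lambda$.*

**Proof.** Replace $\Theta'$ and $V_*$ in $\mathcal R$ by the series $\mathsf k$ and $f'(U)$. In $\mathcal G_\rho$, the equation $\mathcal R(\Phi,A)=0$ is an $O(\rho)$ perturbation of the equation in Lemma 5.1. After decreasing $\rho$, the contraction principle gives a solution $(\Phi,A)\in\mathcal G_\rho$ with constant term $(\Phi_0,A_0)$, analytic in $\lambda$.

If $T'=AT-TB$, then $\mathcal R(\Phi T,B)=\mathcal R(\Phi,A)T=0$. For an integer $n_0\ge2$, let $\Pi$ remove all terms of order at most $n_0$ from a series. We look for
$$T=I+S,\qquad S=\sum_{n\ge n_0}S_nr^{-n},\qquad B=(1-\Pi)A+[A_0,S_{n_0}]r^{-n_0}.$$
The equation for $T$ becomes
$$S-\partial_r^{-1}\Pi[A_0,S]=\partial_r^{-1}\big(\Pi A+(A-A_0)S-S(B-A_0)\big).\tag{7.2}$$
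Here $\|\partial_r^{-1}\|\le2/\rho$.

At $\lambda_{\rm bp}$, the matrix $A_0$ is a $2\times2$ Jordan block, so the cube of $S\mapsto\partial_r^{-1}\Pi[A_0,S]$ vanishes. The left-hand side of (7.2) is therefore invertible for $\lambda$ near $\lambda_{\rm bp}$, uniformly in $n_0$.

If $a$ has no constant term, then $\|aS\|_\rho\le\|a\|_\rho\|S\|_\rho/(n_0+1)$, and likewise for $Sa$. This holds because $\binom{n+j}{j}\ge n_0+1$ for $n\ge n_0$ and $j\ge1$. For large $n_0$, equation (7.2) is thus solved by a contraction on a fixed ball.

By Lemma 7.1 and §7.1, the pair $((\Phi T)^\sharp,B)$ has exponential accuracy. ∎

## 8 Point spectrum near branch points

In this section we prove Theorem 3.4.

### 8.1 A scalar equation

Use the pair from Proposition 7.2 in Lemma 5.2. By Proposition 5.3(a), a point $\lambda\notin\Sigma_{\rm abs}$ near $\lambda_{\rm bp}$ belongs to $\Sigma_{\rm ext}$ if and only if $\mathbf a(\lambda)\in X^{\rm s}$.

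We remove the exponentially small term in (5.2) as in the gap lemma [16]. Let $W_B$ be the fundamental matrix of $w'=Bw$, and shrink the neighborhood so that $|W_B^{\pm1}|\le Ce^{cr/8}$. Then $W_B^{-1}W$ solves a linear system with coefficients $O(e^{-3cr/4})$. It converges at this rate to an invertible limit that is analytic in $\lambda$. Hence $W\mathbf a$ differs by $O(e^{-cr/2})$ from a solution of $w'=Bw$ that is analytic in $\lambda$. The point $\lambda$ lies in $\Sigma_{\rm ext}$ exactly when this solution is recessive as $r\to+\infty$.

At $\lambda_{\rm bp}$, choose $\Phi_0=(\phi,\partial_\nu\phi)$, where $\phi(\nu)$ is the eigenfunction along the dispersion relation. Then $A_0=\left(\begin{smallmatrix}\nu_{\rm bp}&1\\0&\nu_{\rm bp}\end{smallmatrix}\right)$. Differentiating the eigenvalue equation once and twice in $\nu$ gives
$$\langle\phi^*,\partial_\nu\mathcal P\,\phi\rangle=0,\qquad\langle\phi^*,\partial_\nu\mathcal P\,\partial_\nu\phi+D\phi\rangle=d\langle\phi^*,\phi\rangle .$$
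Applying $\phi^*$ to (5.1), we find $(A_1)_{21}=-q/d$.

The substitution $w_1=B_{12}^{1/2}\exp(\frac12\int\operatorname{tr}B)\,y$ yields
$$y''=\Big(\tfrac14(\operatorname{tr}B)^2-\det B+O(r^{-2})\Big)y=\Big(\delta(\lambda)-\frac{2z(\lambda)}r+O(r^{-2})\Big)y,$$
where
$$\delta=\tfrac14(\nu_0-\nu_{-1})^2=\frac{\lambda-\lambda_{\rm bp}}d+O(|\lambda-\lambda_{\rm bp}|^2),\qquad z(\lambda_{\rm bp})=\frac q{2d}.$$
The coefficient is rational in $r$. With $s=2zr$ and $\zeta=z/\sqrt\delta$, the equation becomes
$$y_{ss}=\Big(\frac1{4\zeta^2}-\frac1s+\mathsf r(s,\zeta^{-2})\Big)y .\tag{8.1}$$
The remainder $\mathsf r=O(s^{-2})$ is analytic for $|s|\ge s_0$ and small $\zeta^{-2}$. The quantity $\zeta^{-2}$ is a local coordinate at $\lambda_{\rm bp}$, with
$$\lambda-\lambda_{\rm bp}=\frac{q^2}{4d}\,\zeta^{-2}+O(\zeta^{-4}).\tag{8.2}$$

We regard $s$ and $\zeta$ as points on the Riemann surface of the logarithm. The complement of $\Sigma_{\rm abs}$ corresponds to $\operatorname{Re}\sqrt\delta>0$, that is, to the *physical sector* $|\arg\zeta-\arg z|<\pi/2$.

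Equation (8.1) has a unique solution with
$$Y(s,\zeta)\sim e^{-s/(2\zeta)}s^\zeta\qquad\text{as }s\to\infty,\quad|\arg s-\arg\zeta|<3\pi/2,$$
and it is analytic in $\zeta$ [17, Chapter 7, §§2–3]. We have shown that there is a solution $y_{\rm core}$ of (8.1), analytic in $\zeta^{-2}$ near $0$, such that in the physical sector
$$\lambda\in\Sigma_{\rm ext}\iff\operatorname{Wr}\big(y_{\rm core},Y(\cdot,\zeta)\big)=0,\tag{8.3}$$
where $\operatorname{Wr}$ denotes the Wronskian.

### 8.2 The recessive solution for large $\zeta$

At $\zeta=\infty$, equation (8.1) has solutions $y_\pm\sim s^{1/4}e^{\pm2i\sqrt s}$ that are recessive for $0<\pm\arg s<2\pi$. Both expansions hold also at $\arg s=0$, so $y_+$ and $y_-$ are linearly independent. Fix a small $\epsilon>0$ and let
$$\mathcal S_\pm=\{\zeta:\ |\zeta|\gg1,\ \epsilon\le\pm\arg\zeta\le2\pi-\epsilon\}.$$

**Lemma 8.1.** *As $\zeta\to\infty$ in $\mathcal S_\pm$, we have $Y(\cdot,\zeta)/n_\pm(\zeta)\to y_\pm$ locally uniformly, where*
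$$n_\pm(\zeta)=(2\zeta)^{-1/2}e^{\pm i\pi/4}\exp\big(\zeta(2\log\zeta-1\mp i\pi)\big).$$

**Proof.** We treat $\mathcal S_+$; the other case is symmetric. Work on the ray $\arg s=\arg\zeta$. Put $\tau=4\zeta^2e^{-i\pi}$ and $\varrho=(1+\tau/s)^{1/2}$, so that
$$P:=\frac1{4\zeta^2}-\frac1s=\Big(\frac{\varrho}{2\zeta}\Big)^2 .$$
Since $|\arg(\tau/s)|\le\pi-\epsilon$, we have $\operatorname{Re}\varrho>0$ and $|P|\ge c/|s|$. The function
$$\Xi(s)=\frac1{2\zeta}\Big[s\varrho+\frac\tau2\log s+\tau\log\frac{1+\varrho}2-\frac\tau2\Big]$$
is a primitive of $\sqrt P$. Its real part increases along the ray, and $\Xi=s/(2\zeta)-\zeta\log s+o(1)$ as $s\to\infty$.

The Liouville–Green theorem [17, Chapter 6, Theorem 11.1] gives $Y=\varrho^{-1/2}e^{-\Xi}(1+\mathcal E)$ with $|\mathcal E|\le e^{\mathcal V}-1$, where
$$\mathcal V=\int_s^\infty\big|P^{-1/4}(P^{-1/4})''-\mathsf rP^{-1/2}\big|\,|ds|\le C|s|^{-1/2}$$
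uniformly in $\zeta\in\mathcal S_+$.

For fixed $s$ and $\zeta\to\infty$, we have
$$\Xi(0)=-\zeta(2\log\zeta-1-i\pi),\qquad\Xi(s)-\Xi(0)\to-2i\sqrt s,\qquad\varrho^{-1/2}\sim(2\zeta)^{-1/2}e^{i\pi/4}s^{1/4}.$$
Thus the solutions $Y/n_+$ are bounded on compact segments of the ray, and they form a precompact family. Every limit solves the equation at $\zeta=\infty$ and equals $s^{1/4}e^{2i\sqrt s}(1+O(|s|^{-1/2}))$ on some ray with $0<\arg s<2\pi$. Every limit is therefore $y_+$. ∎

Fix $s_1$ with $y_\pm(s_1)\ne0$, and put $\hat Y(\zeta)=Y(\cdot,\zeta)/Y(s_1,\zeta)$ on $\mathcal S_\pm$. Let $|\arg\zeta|\le\pi-\epsilon$, and set $\zeta_\pm=\zeta e^{\pm i\pi}\in\mathcal S_\pm$.

The functions $Y(\cdot,\zeta_\pm)$ solve the same equation as $Y(\cdot,\zeta)$. On the ray $\arg s=\arg\zeta$, both are asymptotic to $e^{s/(2\zeta)}s^{-\zeta}$. Their difference is therefore a multiple of $Y(\cdot,\zeta)$, and it is nonzero by Lemma 8.1. A direct computation gives $n_-(\zeta_-)/n_+(\zeta_+)=ie^{2\pi i\zeta}$. Up to a nonzero factor, we obtain
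$$Y(\cdot,\zeta)\ \propto\ \hat Y(\zeta_+)-\mathsf m(\zeta)\,e^{2\pi i\zeta}\,\hat Y(\zeta_-),\tag{8.4}$$
where $\mathsf m$ is analytic and tends to $iy_-(s_1)/y_+(s_1)\neq0$.

### 8.3 Conclusion of the proof

Define $F_\pm(\zeta)=\operatorname{Wr}(y_{\rm core},\hat Y(\zeta))$ on $\mathcal S_\pm$. These functions are bounded and analytic. The next lemma removes the need for a non-resonance assumption at the branch point.

**Lemma 8.2.** *Each of $F_\pm$ either vanishes identically or equals $\zeta^{-2j_\pm}(c_\pm+o(1))$, with an integer $j_\pm\ge0$ and $c_\pm\ne0$.*

**Proof.** We treat $F_+$. By (8.4),
$$F_+(\zeta)-F_+(\zeta e^{i\pi})=O(e^{-2\pi\operatorname{Im}\zeta})\qquad\text{for }\epsilon\le\arg\zeta\le\pi-\epsilon .$$
In the variable $t=\zeta^{-2}$, the branches of $F_+$ are thus bounded analytic functions on sectors that cover a punctured disk. On overlaps they differ by $O(e^{-c|t|^{-1/2}})$.

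The Ramis–Sibuya theorem [18, Theorem XI-2-3] states that such functions share an expansion $\sum f_nt^n$ whose remainder after $n$ terms is at most $C^{n+1}(n!)^2|t|^n$ on closed subsectors. Since $\epsilon$ is arbitrary, this bound holds on all of $\mathcal S_+$.

If some $f_n\ne0$, we obtain the second alternative. Otherwise, optimizing over $n$ gives $F_+=O(e^{-c|\zeta|})$ on a sector of opening greater than $\pi$. The Phragmén–Lindelöf principle then gives $F_+\equiv0$. ∎

If $\mathcal S_\pm$ overlaps the physical sector in an open set, then $F_\pm\not\equiv0$. Otherwise (8.3) would produce interior points of $\Sigma$ arbitrarily close to $\lambda_{\rm bp}\in\Omega$.

*The case $\operatorname{Re}(q/d)<0$.* Choose $\arg z\in(\pi/2,3\pi/2)$. For small $\epsilon$, the physical sector lies in $\mathcal S_+$. By Lemma 8.2, $F_+$ has no large zeros. This proves part 1.

*The case $\operatorname{Re}(q/d)>0$.* Choose $|\arg z|<\pi/2$. For small $\epsilon$, the physical sector lies in $|\arg\zeta|\le\pi-\epsilon$. It contains a sector around the positive axis and overlaps both $\mathcal S_\pm$. By (8.3), (8.4), and Lemma 8.2, the eigenvalue condition is
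$$e^{2\pi i\zeta}=\frac{F_+(\zeta_+)}{\mathsf m(\zeta)F_-(\zeta_-)}=e^{2\pi i\varsigma}\zeta^{-2j}(1+o(1)),\qquad j=j_+-j_-,$$
for some $\varsigma\in\mathbb C$. Taking logarithms, this is equivalent to
$$\zeta=n+\frac{ij}\pi\log\zeta+\varsigma+o(1),\qquad n\in\mathbb Z,$$
with an analytic error term. Large solutions in the physical sector require $n>0$. By Rouché's theorem, each large $n$ gives exactly one solution, and this solution lies in the physical sector. Substituting into (8.2) gives (3.7). ∎

## 9 Applications and discussion

**Onset of instability.** Suppose that $f$ is analytic and that a rightmost point of $\Sigma_{\rm abs}$ is a simple branch point with $\operatorname{Re}(q/d)>0$ and $\operatorname{Re}(q^2/d)>0$. By Theorem 3.4, infinitely many points of $\Sigma_{\rm ext}$ lie strictly to the right of the absolute spectrum. By Theorem 3.1, each of them attracts an eigenvalue of $\mathcal L_R$. When the branch point reaches the imaginary axis, the number of unstable eigenvalues therefore already tends to infinity with $R$. Both sign conditions can be checked from the wave train, without knowledge of the core.

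**Failure of convergence outside $\Omega$.** Take any system that satisfies our assumptions and append the decoupled equation $w_t=\Delta w-\epsilon w$, with $w=0$ on the spiral. For small $\epsilon>0$, the spiral remains transverse and the sink remains non-degenerate.

Near $\lambda=0$ there are now three spatial eigenvalues close to the imaginary axis, namely $-\lambda/c_{\rm g}+O(\lambda^2)$ and $\pm\sqrt{\lambda+\epsilon}$. They carry the labels $-2,-1,0$ in some order. For $\lambda$ near $-2\epsilon$, the first has the largest real part and so equals $\nu_0$. The Bessel function $w=I_0(\sqrt{\lambda+\epsilon}\,r)$ then belongs to $L^2_\eta$ for $\eta\in J_0(\lambda)$. Hence $\Sigma$ contains a neighborhood of $-2\epsilon$.

On the other hand, $0\in\Omega_\infty$ for the original system, so that system has no eigenvalues near $-2\epsilon$ for large $R$. The eigenvalues of the appended equation lie in $\mathbb R+i\omega_R\mathbb Z$. The spectra therefore do not converge to $\Sigma$ near $-2\epsilon$.

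**Open problems.** We have not described the limit of the spectra where $\Sigma$ has interior. Theorem 3.4 leaves open the case $\operatorname{Re}(q/d)=0$, and we do not know whether it holds for kinetics that are only smooth. Finally, as in [1], our results concern bounded regions of the $\lambda$-plane. They say nothing about eigenvalues with $|\operatorname{Im}\lambda|\to\infty$, where transverse instabilities of the wave train would appear.
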